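\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{times}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{assump}[subsection]{Assumption}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
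\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Chern classes of Artin stacks and their good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex algebraic variety which is the good moduli space of a smooth Artin stack $\X$. If $\X$ is a quotient stack, for instance if $X$ is any GIT quotient of a smooth variety, we show that the CSM class $c^{SM}(X)$ is the pushforward of the total Chern class of an explicit smooth Deligne-Mumford stack, weighted by explicit rational numbers. For finite stabilizers this is Tseng's formula in terms of the inertia stack. For general $\X$ we express $c^{SM}(X)$, and the motivic Chern class of $X$, through the cotangent complexes of stacks of chains of tori in $\X$. This follows from a description of the Du Bois complexes of $X$ which holds even if $\X$ is singular.
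\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex algebraic variety, given as the moduli space of a smooth algebraic stack $\X$, and let $\pi:\X\to X$ be the structure map. In general $X$ is singular, and its Chern-Schwartz-MacPherson class $c^{SM}(X)$ \cite{m} is defined by way of its singularities. Since $\X$ is smooth, one would like to compute this class from tangent bundles instead. For $\X$ Deligne-Mumford and $X$ projective this was done by Tseng (\cite{ts}, Theorem 3.4), building on work of Ohmoto \cite{o}. If $p:I\X\to\X$ is the inertia stack, then
\begin{equation}\label{tseng}
c^{SM}(X)=\pi_*p_*c(T_{I\X}).
\end{equation}
The formula rests on the class equation $\sum_{(g)}1/|C_H(g)|=1$ of a finite group $H$.

This excludes GIT quotients with strictly semistable points, which are {\em good moduli spaces} \cite{a} of stacks with stabilizers of positive dimension. For such stacks the right side of (\ref{tseng}) has no meaning, because $I\X$ is in general singular and $\pi$ is not proper. In this paper we remove the restriction on the stabilizers.

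Suppose first that $\X=[U/G]$, where $G$ is a reductive group with Weyl group $W$. From the fixed loci of subtori of $G$ we construct a smooth Deligne-Mumford stack $J$, a proper map $f:J\to X$, and a locally constant function $m:J\to\Q$. The function $m$ is given by a finite formula in the roots of $G$ and the tangent weights of $U$. Our first result, Theorem \ref{csm_class}, is the equality
\begin{equation}\label{first}
c^{SM}(X)=\frac{1}{|W|}f_*\big(m\cdot c(T_J)\big).
\end{equation}
No blow-ups are involved and no stable points are required. If the stabilizers are finite, then $m=1$ and we recover (\ref{tseng}).

For an arbitrary smooth $\X$ there is an intrinsic formula. Although cycles cannot be pushed forward along $\pi$, the exterior powers of the cotangent complex $\LL_\X$ can. They do not suffice: for $\X=B\mathbb{G}_m$ the series $\sum_p[\pi_*\Lambda^p\LL_\X]y^p$ equals $1/(1+y)$, while the CSM class should appear at $y=-1$. The correction comes from the stacks $\pi_k:\X_k\to X$ which classify a point of $\X$ with a chain of tori $S_0\subsetneq\dots\subsetneq S_k$ in its stabilizer, automorphisms being taken modulo $S_0$. We show (Corollary \ref{motivic_class}) that the motivic Chern class of \cite{bsy} is
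\begin{equation}\label{second}
mC_y(X)=\sum_{k,p\geq0}(-1)^k\,[\pi_{k*}\Lambda^p\LL_{\X_k}]\,y^p,
\end{equation}
and this determines $c^{SM}(X)$. In fact the stacks $\X_k$ compute the Du Bois complexes of $X$, whether or not $\X$ is smooth (Theorem \ref{du_bois}). For quotients by finite groups these statements go back to \cite{db}, see also \cite{cmss}. The stringy Chern class, which is the other subject of \cite{ts}, is not considered here.

Invariants of singular quotients are usually computed recursively from Kirwan's partial desingularization \cite{k2}, extended to stacks in \cite{er}; see for example \cite{jkkw}. We know of no earlier closed formula for the CSM class of a general GIT quotient. Our proof of (\ref{first}) uses the stratifications of \cite{k1}. Our proof of (\ref{second}) uses Kirwan's blow-ups and the quantization theorem of Teleman \cite{te} and Halpern-Leistner \cite{hl}. M\"obius inversion over tori in stabilizers is familiar from Joyce's virtual rank projections \cite{j2} and from the component lattice of \cite{bhik}, where it is applied to invariants of the stack itself.

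\section{Preliminaries}
The ground field is $\com$. A variety is a separated scheme of finite type, Chow groups have rational coefficients, and reductive groups may be disconnected.

\begin{assump}\label{assumption}
$\X$ is an algebraic stack of finite type with affine diagonal, $X$ is a variety, and $\pi:\X\to X$ is a good moduli space.
\end{assump}

By \cite{ahr}, Theorem 4.12, $X$ has an \'etale cover by charts $Z\git H$ over which $\X$ becomes $[Z/H]$. Here $Z$ is affine and $H$ is the stabilizer of a closed point, a reductive group. For $\X=[U/G]$ this is Luna's slice theorem \cite{l1}. If $U$ is smooth, that theorem also provides for each $x\in X$ a representation $V$ of $H$ such that $U\to X$ and $G\times^HV\to V\git H$ are equivariantly isomorphic over a common \'etale neighborhood of $x$ and $0$. We also need Luna's finiteness theorem \cite{l2}: if $A\subset G$ are reductive and $Z$ is an affine $G$-variety, then $Z^A\git N_G(A)\to Z\git G$ is finite.

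For a constructible function $\phi$ on a Deligne-Mumford stack $\Y$, let $\chi(\Y,\phi)$ be the integral of $\phi(y)/|\mathrm{Aut}(y)|$ with respect to the Euler characteristic, and put $\chi(\Y):=\chi(\Y,\bone_\Y)$. For $f:\Y\to X$ put $f_*\phi(x):=\chi(f^{-1}(x),\phi)$. This is the stack pushforward of \cite{j1}. We write $c_*$ for MacPherson's transformation, so that $c^{SM}(X)=c_*(\bone_X)$. The following is the argument behind (\ref{tseng}).

\begin{lemma}[cf. \cite{o}, \cite{ts}]\label{gauss_bonnet}
Let $\Y=[Z/C]$ be a Deligne-Mumford stack, with $Z$ a smooth variety and $C$ a linear algebraic group. If $f:\Y\to X$ is proper, then $f_*c(T_\Y)=c_*(f_*\bone_\Y)$.
\end{lemma}
\begin{proof}
Choose a finite surjection $q:Y\to\Y$ from a variety (\cite{v}, Proposition 2.6). The function $\psi=1/q^*q_*\bone_Y$ satisfies $q_*\psi=\bone_\Y$. Divide the $C$-equivariant MacPherson transformation of \cite{o}, \cite{o2} by the total Chern class of the adjoint representation. The result commutes with proper representable pushforward, and on a smooth stack it sends $\bone$ to the total Chern class. On $Y$ it therefore agrees with $c_*$. Hence $c(T_\Y)=q_*c_*(\psi)$, and $f_*c(T_\Y)=c_*(f_*q_*\psi)=c_*(f_*\bone_\Y)$.
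\end{proof}

Next we recall the Kempf-Ness stratification, see \cite{k1} and \cite{hl}, Section 2.1. Let a connected reductive group $L$ act on a smooth variety $Y$ which is projective over an affine variety. Fix an ample linearized bundle $\sL$ and an invariant inner product on cocharacters. A point is unstable if and only if some cocharacter takes it, as $s\to0$, to a limit at which $\sL$ has negative weight. For a rational cocharacter $\beta$ with centralizer $L_\beta$, let $Z_\beta\subset Y^\beta$ be the $L_\beta$-semistable locus for $\sL$ twisted by the character $(\beta,-)$. Let $Y_\beta$ be the union of the $L$-orbits of the points whose limit under $\beta$ lies in $Z_\beta$. As $\beta$ runs over conjugacy classes, the nonempty $Y_\beta$ form a finite stratification of $Y$ by smooth subvarieties, ordered by $|\beta|$, with $Y_0=Y^{ss}$. Restriction gives an isomorphism $H_L^*(Y_\beta)\simeq H^*_{L_\beta}(Z_\beta)$. At $z\in Z_\beta$ the normal space $N_z$ to $Y_\beta$ fits into an exact sequence
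\begin{equation}\label{normal}
0\to\mathfrak{l}_{\beta<0}\to(T_zY)_{\beta<0}\to N_z\to0,
\end{equation}
where the subscript denotes the part of negative weight.

The {\em quantization theorem} (\cite{te}; \cite{hl}, Theorem 3.29) is the following statement. Let $F$ be a perfect complex on $[Y/L]$. Suppose that for all $\beta\neq0$ and $z\in Z_\beta$, the $\beta$-weights of $H^*(F|_z)$ are strictly less than the weight of $\det N_z^*$. Then $R\Gamma([Y/L],F)\simeq R\Gamma([Y^{ss}/L],F)$.

We now define the stacks $\X_k$. Let $\T\X$ be the stack of pairs $(x,S)$, where $x$ is an object of $\X$ and $S\subset\mathrm{Aut}(x)$ is a subtorus, possibly trivial. By rigidity of tori,
\begin{equation}\label{tori}
\T[Z/H]=\coprod_{(S)}[Z^S/N_H(S)],
\end{equation}
the union being over the conjugacy classes of subtori of $H$. The formation of $\T\X$ commutes with base change on $X$, so $\T\X$ is algebraic and locally of finite type. A {\em family} is an open and closed substack $\F\subset\T\X$. We call it {\em sufficient} if it contains $(x,S)$ whenever $x$ is a closed point and $S$ is a maximal torus of $\mathrm{Aut}(x)$. There is a smallest sufficient family, namely the union of the connected components containing such a pair.

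Given a family $\F$, consider the objects $(x,S_0\subsetneq\dots\subsetneq S_k)$ with all $(x,S_i)$ in $\F$. As morphisms take the isomorphisms which respect the chains, modulo $S_0$. Let $\X_k$ be the associated stack and $\pi_k:\X_k\to X$ the natural map. Omitting members of a chain makes $\X_\bullet$ a semi-simplicial stack over $X$. On a chart we have
\begin{equation}\label{chains}
[Z/H]_k=\coprod_{(\sigma)}[Z_\sigma/H_\sigma],\qquad H_\sigma:=\Big(\bigcap_iN_H(S_i)\Big)\Big/S_0.
\end{equation}
Here $\sigma=(S_0\subsetneq\dots\subsetneq S_k)$ runs over the conjugacy classes of chains in $H$, and $Z_\sigma$ is the open and closed subscheme of $Z^{S_k}$ determined by $\F$. The groups $H_\sigma$ are reductive.

\begin{lemma}\label{finite_type}
Let $\X$ be smooth and let $\F$ be the smallest sufficient family. Then $\coprod_k\X_k$ is smooth of finite type, and each $\pi_{k*}$ is exact and preserves coherent sheaves.
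\end{lemma}
\begin{proof}
Smoothness follows from (\ref{tori}) and (\ref{chains}). In particular a connected component of $\T\X$ is irreducible. Its pullback to an \'etale chart then has finitely many components, so it is of finite type. A maximal torus of $H$ has only finitely many stabilizers on $Z$, so $\F$ has finitely many components. Hence only finitely many $Z_\sigma$ in (\ref{chains}) are nonempty. The last assertion follows from Luna's finiteness theorem.
\end{proof}

The next lemma replaces the class equation. Recall that $H^*(BH,\com)=\com[\fh]^H$ for $H$ reductive.

\begin{lemma}\label{acyclic}
Let $H$ be reductive, and form $(BH)_\bullet$ from a sufficient family. Then the complex
$$0\to\com\to H^*((BH)_0,\com)\to H^*((BH)_1,\com)\to\cdots$$
is exact in each degree. The same holds with coefficients in any complex vector space.
\end{lemma}
\begin{proof}
Let $T$ be a maximal torus and $W=N_H(T)/T$. Every chain is conjugate to a chain in $T$. Two chains in $T$ which are conjugate under $H$ are conjugate under $W$, by conjugacy of maximal tori in the centralizer of $S_k$. Chevalley's theorem gives $H^*(BH_\sigma,\com)=\com[\ft/\fs_0]^{W_\sigma}$, where $W_\sigma$ is the stabilizer of $\sigma$. So our complex is the $W$-invariant part of $0\to\com\to C^0\to C^1\to\cdots$, where $C^k=\prod_\sigma\com[\ft/\fs_0]$ is a product over the chains in $T$ with members in the family. For $\phi\in C^k$ put
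$$(h\phi)(S_0,\dots,S_{k-1}):=(-1)^k\phi(S_0,\dots,S_{k-1},T),$$
read as $0$ if $S_{k-1}=T$. For $k=0$ this is the constant $\phi(T)\in\com[\ft/\ft]=\com$. Then $dh+hd$ is the identity.
\end{proof}

\section{Chern classes}
In this section $\X=[U/G]$ satisfies Assumption \ref{assumption}, with $U$ a smooth variety and $G$ reductive. Fix a maximal torus $T$ with normalizer $N$, and put $W=N/T$. For a subtorus $S\subset T$ we now write $\fs$ for its space of rational cocharacters. Let $L_S$ be the centralizer of $S$ in $G^\circ$, with root system $\Phi_S$ and Weyl group $W_S$. For $u\in U$ let $\ft_u\subset\ft$ be spanned by the cocharacters fixing $u$. Only finitely many subspaces $\ft_u$ occur.

We make three choices. The first is a $W$-invariant inner product on $\ft$. The second is a finite $W$-stable set of hyperplanes in $\ft$, containing the root hyperplanes, such that each $\ft_u$ is an intersection of some of them. A subtorus $S$ is called a {\em flat} if $\fs$ is such an intersection; in particular $T$ is a flat. The third is, for each $w\in W$, a vector $\xi_w\in\ft^w$ with the following property. For a $w$-stable flat $S$ let $\beta_{w,S}\in\fs^w$ be the orthogonal projection of $\xi_w$ to $\fs$. Then for all $w$-stable flats $R\subset S$,
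\begin{equation}\label{generic}
\beta_{w,S}\in\fr\quad\Longrightarrow\quad\fr^w=\fs^w.
\end{equation}
This holds outside finitely many proper subspaces of $\ft^w$. Taking $S=T$, we see that a root which vanishes on $\xi_w$ vanishes on $\ft^w$.

A pair $(w,S)$ is {\em admissible} if $S$ is a $w$-stable flat and no root in $\Phi_S$ vanishes on $\xi_w$. For such a pair let $B=B_{w,S}\supset T$ be the Borel subgroup of $L_S$ whose roots are positive on $\xi_w$, and write $\beta=\beta_{w,S}$. Let $U_{w,S}$ be the set of $u\in U^S$ such that
$$(\xi_w-\beta,\lambda)\leq0\quad\text{whenever }\lambda:\mathbb{G}_m\to T,\ b\in B,\text{ and }\lim_{s\to0}\lambda(s)bu\text{ exists}.$$
Regard $w$ as a coset of $T$ in $N$. Each $g\in w/S$ acts on $U_{w,S}$ and normalizes $B/S$. Define
$$J_{w,S}:=\coprod_{(g)}\big[U_{w,S}^g/C_{B/S}(g)\big],\qquad J:=\coprod_{(w,S)\text{ admissible}}J_{w,S},$$
where $g$ runs over the $T/S$-conjugacy classes in $w/S$. Thus $J_{1,S}$ is the inertia stack of $[U_{1,S}/(B/S)]$, and $J_{w,S}$ is a version twisted by $w$. Let $f:J\to X$ be the map induced by $U\to X$.

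\begin{lemma}\label{proper}
\hfill
\begin{enumerate}
\item $U_{w,S}$ is open in $U^S$, and $\ft_u\cap\ft^w=\fs^w$ for all $u\in U_{w,S}$.
\item $J$ is a smooth Deligne-Mumford stack and $f$ is proper.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=L_S$ and $Y=U^S\times L/B$. The group $\tilde L$ generated by $L/S$ and $w/S$ acts on $Y$. A multiple of $-(\xi_w-\beta,-)$ is a $w$-invariant character of $T/S$. It is the weight at the base point of an ample bundle on $L/B$. Let $Y^{ss}$ be the corresponding semistable locus, formed over the affine open subsets of $X$. Its good quotient by $\tilde L$ is projective over $U^S\git\tilde L$, hence proper over $X$ by Luna's finiteness theorem.

Any parabolic subgroup of $L$ shares a maximal torus with $B$. So a cocharacter of $L$ is conjugate, within its own parabolic subgroup, to some $b^{-1}\lambda b$ with $b\in B$ and $\lambda$ a cocharacter of $T$. The Hilbert-Mumford criterion therefore gives
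\begin{equation}\label{semistable}
Y^{ss}=L\times^BU_{w,S},
\end{equation}
and $U_{w,S}$ is open. If $u\in U_{w,S}$, then $\xi_w-\beta$ is orthogonal to $\ft_u$. So $\beta$ is also the projection of $\xi_w$ to $\bigcap_iw^i\ft_u\supset\fs$. Now (1) follows from (\ref{generic}).

Let $n$ be the order of $w$. If $g$ fixes $u\in U_{w,S}$, then $g^n$ lies in the stabilizer of $u$ in $(T/S)^w$. By (1) this group is finite, and only finitely many such groups occur. The map $g\mapsto g^n$ is finite-to-one on conjugacy classes, because the norm map from the $w$-coinvariants of $T/S$ to the invariants has finite kernel. Hence only finitely many $g$ contribute to $J$, and they have finite order.

Fix such a $g$ and put $C=C_{L/S}(g)$. Comparing tangent spaces shows that all $C$-orbits in $(L/B)^g$ are open. By (\ref{semistable}), the smooth stack $[U_{w,S}^g/C_{B/S}(g)]$ is thus open and closed in $[(Y^{ss})^g/C]$. By Luna's finiteness theorem it has a good moduli space which is finite over $Y^{ss}\git\tilde L$. The stabilizer of a closed point is reductive and solvable, so its identity component is a torus. This torus is conjugate in $C_{B/S}(g)$ to a subtorus of $(T/S)^w$, so it is trivial by (1). Hence all stabilizers are finite, and the map to the good moduli space is proper.
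\end{proof}

We now define the weight $m$. Let $(w,S)$ be admissible, let $Z$ be a $w$-stable connected component of $U_{w,S}$, and let $u\in Z$. For a $w$-stable flat $R\subset S$ put
\begin{align*}
d_Z(R)&:=\dim(T_uU^R)_{\beta<0}-\#\{\alpha\in\Phi_R:\alpha(\xi_w)>0>\alpha(\beta)\},\\
a_w(R)&:=\frac1{|C_W(w)|}\sum_{v\in C_W(w)}t^{\#\{\alpha\in\Phi_R\,:\,\alpha(\xi_w)>0>\alpha(v\xi_w)\}}\in\Q[t].
\end{align*}
Write $R\vee\beta$ for the smallest flat containing $R$ and $\beta$, and set
\begin{equation}\label{weight}
M_Z(t):=\sum_{\substack{S_0\subsetneq\dots\subsetneq S_k\\ S_k\vee\beta=S}}\frac{(-1)^k\,t^{d_Z(S_k)}}{a_w(S_k)\det(1-tw\,|\,\fs/\fs_0)}.
\end{equation}
The sum is over chains of $w$-stable flats, of any length $k\geq0$. Its terms may have poles at $t=1$, but these cancel.

\begin{lemma}\label{no_pole}
The rational function $M_Z(t)$ is regular at $t=1$.
\end{lemma}
\begin{proof}
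Let $\Lambda$ be the set of $w$-stable flats in $S$, and let $\sO=\Q[t]_{(t-1)}$. For $R\in\Lambda$ put $e(R)=\dim\fs^w/\fr^w$, and let $\delta_R$ be the characteristic function of $\{R'\in\Lambda:R'\subset R\}$. Let $\sA$ be the $\sO$-module of functions $\Lambda\to\sO$ spanned by the $(t-1)^{e(R)}\delta_R$. It is a ring, because $\delta_S=1$, $\delta_R\delta_{R'}=\delta_{R\cap R'}$ and $e(R\cap R')\leq e(R)+e(R')$.

Let $O$ be a $w$-orbit of roots, or of weights of $S$ on $T_uU$, and let $R_O$ be the largest subtorus of $S$ on which $O$ vanishes. Then $R_O$ is a flat. This is clear for roots. For a weight $\mu\neq0$, the fixed locus of $(\ker\mu)^\circ$ contains a point $u'$ not fixed by $S$, and the kernel of $\mu$ on $\fs$ is $\ft_{u'}\cap\fs$. The members of $O$ agree on $\fs^w$, so $e(R_O)\leq1$. Therefore
$$t^{\pm|O|\delta_{R_O}}=1+(t^{\pm|O|}-1)\delta_{R_O}\in\sA.$$
The multisets of weights and roots selected by the inequalities in $d_Z$ and $a_w$ are $w$-stable. Hence $t^{d_Z}$ and $a_w$ lie in $\sA$. The values of $a_w$ are units in $\sO$, so the relation $\prod_R(a_w-a_w(R))=0$ shows that $1/a_w\in\sA$. The characteristic function of $\{R:R\vee\beta=S\}$ is $\prod(1-\delta_R)$, the product being over the $R\neq S$ with $\beta\in\fr$. It lies in $\sA$, since these $R$ have $e(R)=0$ by (\ref{generic}).

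We have shown that $M_Z=\sum(-1)^k\phi(S_k)/\det(1-tw|\fs/\fs_0)$ for some $\phi\in\sA$, the sum now being over all chains in $\Lambda$. By linearity it is enough to treat $\phi=(t-1)^{e(R)}\delta_R$. A chain with $S_k\subsetneq R$ cancels against its extension by $R$. The only remaining term is $(t-1)^{e(R)}/\det(1-tw|\fs/\fr)$, which is regular at $t=1$.
\end{proof}

Every point of $U_{w,S}^g$ lies in a $w$-stable component $Z$ of $U_{w,S}$. We define $m:J\to\Q$ by
$$m:=M_Z(1)\quad\text{on}\quad J_Z:=\coprod_{(g)}[Z^g/C_{B/S}(g)].$$

To compute $f_*m$ we use equivariant cohomology. If the subgroup of $N$ generated by the coset $w$ acts on a smooth variety $Z$, put
$$P_w(Z):=\sum_{i,p}(-1)^i\,\mathrm{tr}\big(w\,|\,\mathrm{gr}_F^pH_T^i(Z,\com)\big)\,t^p\in\com[[t]],$$
where $F$ is the Hodge filtration. Suppose that $Z$ is stratified by smooth connected $T$-stable subvarieties $Z_j$ which are permuted by $w$. The Gysin sequences give
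\begin{equation}\label{gysin}
P_w(Z)=\sum_{wZ_j=Z_j}t^{\mathrm{codim}\,Z_j}P_w(Z_j).
\end{equation}

\begin{lemma}\label{lefschetz}
Let $Z$ be a $w$-stable component of $U_{w,S}$. Then $\det(1-tw|\fs)P_w(Z)$ is a rational function, regular at $t=1$, with value $\chi(J_Z)$ there.
\end{lemma}
\begin{proof}
Put $\bar T=T/S$. The quotient $C_{B/S}(g)/\bar T^w$ is an affine space, so $\chi(J_Z)=\sum_{(g)}\chi([Z^g/\bar T^w])$. Choose a stratification of $Z$ as above such that on each $Z_j$ the stabilizer $D\subset\bar T$ is constant and there is a smooth geometric quotient $Q=Z_j/T$. Only the $w$-stable strata contribute to either side. By (\ref{gysin}) it is enough to treat one of them.

Let $z\in Z_j$. By the Leray-Hirsch theorem, $H_T^*(Z_j)\simeq H^*(Q)\otimes\mathrm{Sym}\,\ft_z^*$, compatibly with $w$ and $F$. We have $(\ft_z/\fs)^w=0$ by Lemma \ref{proper}. Since $w$ has finite order on $Q$, its Lefschetz number is $\chi(Q^w)$. So $\det(1-tw|\fs)P_w(Z_j)$ is regular at $t=1$, with value
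$$\chi(Q^w)/\det(1-w|\ft_z/\fs).$$
On the other hand, the points of $\coprod_{(g)}[Z_j^g/\bar T^w]$ are the pairs $(z,g)$ with $g\in w/S$ and $gz=z$, modulo $\bar T$. They lie over $Q^w$. The fiber over a point of $Q^w$ is the quotient of a coset of $D$ by $D$, acting through $1-w:D\to D$. Its Euler characteristic is $|\mathrm{coker}(1-w)|/|\ker(1-w)|$, which equals $1/\det(1-w|\ft_z/\fs)$.
\end{proof}

\begin{proposition}\label{function_equality}
$f_*m=|W|\cdot\bone_X$.
\end{proposition}
\begin{proof}
The formation of $J$ and $m$ commutes with \'etale base change on $X$. By the slice theorem we may assume that $U=G\times^HV$, and compute at the vertex of $X=V\git H$. Our choices remain valid for this $U$, because all its stabilizers occur near the zero section. The function $f_*m$ is invariant under scaling, and the vertex is the only fixed point. So its value at the vertex equals its Euler integral, and we must show that $\chi(J,m)=|W|$.

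{\em Step 1.} The conjugates of flats define a sufficient family for $\X=[V/H]$. The stack $\X_k$ is a vector bundle over $(BH)_k$. By (\ref{chains}) applied to $[U/G]$, its cohomology is also the sum of the groups $H_{T/S_0}^*(U^{S_k})^{W_\sigma}$ over the $W$-orbits of chains $\sigma$ of flats. We have $H_T^*(U^{S_k})\simeq H_{T/S_0}^*(U^{S_k})\otimes\mathrm{Sym}\,\fs_0^*$. Hence Lemma \ref{acyclic} gives
\begin{equation}\label{step1}
|W|=\sum_{\sigma}(-1)^k\sum_{w\in W_\sigma}\det(1-tw|\fs_0)\,P_w(U^{S_k}),
\end{equation}
where $\sigma=(S_0\subsetneq\dots\subsetneq S_k)$ runs over all chains of flats.

{\em Step 2.} Put $R=S_k$, and let $\gamma\subset W_\sigma$ be a coset of the normal subgroup $W_R$. The factor $\det(1-tw|\fs_0)$ is constant on $\gamma$. We claim that
\begin{equation}\label{step2}
\sum_{w\in\gamma}P_w(U^R)=\sum_{\substack{w\in\gamma\\(w,R)\text{ admissible}}}\frac{P_w(U^R)}{a_w(R)}.
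\end{equation}
As a $W_\sigma$-module, $H_T^*(U^R)\simeq H_{L_R}^*(U^R)\otimes H^*(L_R/T)$, and $W_R$ acts trivially on the first factor. Thus $P_w(U^R)=P_\gamma\, q(w)$, where $P_\gamma$ depends only on $\gamma$ and $q(w)$ is the graded trace of $w$ on $H^*(L_R/T)$. The $W_R$-invariants of $H^*(L_R/T)$ are the constants, so the left side of (\ref{step2}) is $|W_R|P_\gamma$.

Let $n(w)$ be the number of $w$-stable chambers of $\Phi_R$. A chamber is $w$-stable if and only if it meets $\ft^w$, so $n(w)\neq0$ if and only if $(w,R)$ is admissible. In that case $w$ permutes the Schubert cells of $L_R/B_{w,R}$. Hence $q(w)=\sum_ct^{\ell(c)}$, where $c$ runs over the $w$-stable chambers and $\ell(c)$ is the number of walls between $c$ and $\xi_w$. The group $W_R\cap C_W(w)$ acts transitively on these chambers, so each of them contains $v\xi_w$ for the same number of $v\in C_W(w)$. Therefore $q(w)=n(w)a_w(R)$. Each chamber is fixed by exactly one element of $\gamma$, so $\sum_{w\in\gamma}n(w)=|W_R|$. This proves (\ref{step2}).

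{\em Step 3.} Let $(w,R)$ be admissible. Take the Kempf-Ness stratification of $U^R\times L_R/B_{w,R}$ for the group $L_R$ and the ample bundle of weight $-(\xi_w,-)$ at the base point. Up to conjugacy, a rational cocharacter together with a component of its fixed locus in $L_R/B_{w,R}$ is the same as an element $\beta\in\ft$, the component being the one through the base point. Restricting to the fiber over the base point, we obtain a stratification of $U^R$ by smooth $T$-stable subvarieties indexed by $\beta\in\ft$. The element $w$ carries the stratum of $\beta$ to that of $w\beta$.

Suppose that $w\beta=\beta$, and put $S=R\vee\beta$. Then $(w,S)$ is admissible. By the definition of flats, the fixed locus of $\beta$ in $U^R$ is $U^S$, and its centralizer in $L_R$ is $L_S$. So the center of the stratum is the semistable locus of $U^S\times L_S/B_{w,S}$ for the weight $-(\xi_w-\beta,-)$. Since $S$ acts trivially on this variety, the center is empty unless $\xi_w-\beta$ is orthogonal to $\fs$, that is, $\beta=\beta_{w,S}$. In that case it is given by (\ref{semistable}). Thus the stratum in $U^R$ has the same $T$-equivariant cohomology as its subvariety $U_{w,S}$. By (\ref{normal}) its codimension along a component $Z$ of $U_{w,S}$ is $d_Z(R)$. Now (\ref{gysin}) gives
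\begin{equation}\label{step3}
P_w(U^R)=\sum_{S\,:\,R\vee\beta_{w,S}=S}\ \sum_{Z}t^{d_Z(R)}P_w(Z),
\end{equation}
where $S$ runs over $w$-stable flats and $Z$ over the $w$-stable components of $U_{w,S}$.

Substituting (\ref{step2}) and (\ref{step3}) in (\ref{step1}), we find
$$|W|=\sum_{(w,S)\text{ admissible}}\ \sum_ZM_Z(t)\det(1-tw|\fs)P_w(Z).$$
By Lemmas \ref{no_pole} and \ref{lefschetz}, the value of the right side at $t=1$ is $\chi(J,m)$.
\end{proof}

\begin{theorem}\label{csm_class}
Let a reductive group $G$ act on a smooth variety $U$, and let the variety $X$ be a good quotient of $U$ by $G$. Then
$$c^{SM}(X)=\frac1{|W|}f_*\big(m\cdot c(T_J)\big).$$
In particular, if $X$ is complete, then $\chi(X)=\frac1{|W|}\int_Jm\cdot c_{top}(T_J)$.
\end{theorem}
\begin{proof}
By Lemma \ref{proper}, we may apply Lemma \ref{gauss_bonnet} to each component of $J$. This gives $f_*(m\cdot c(T_J))=c_*(f_*m)$. Now use Proposition \ref{function_equality}.
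\end{proof}

\begin{remark}
Suppose that all stabilizers are finite. Then only $S=1$ contributes, $U_{w,1}=U$, and $m=1$. If $G$ is finite, then $J=\coprod_{g\in G}U^g$ is a $G$-torsor over $I\X$. If $G$ is connected, then only $w=1$ occurs, and $J=I[U/B]$ is smooth and proper over $I\X$, with fibers $(G/B)^g$ of Euler characteristic $|W|$. In both cases Theorem \ref{csm_class} becomes (\ref{tseng}).
\end{remark}

\begin{example}
Let $G$ be a torus. Then $J$ is the union of the inertia stacks of the $[U_{1,S}/(G/S)]$. List the weights of $S$ on $T_uU$ which are negative on $\beta$, with multiplicity. The proof of Lemma \ref{no_pole} gives $M_Z(t)=\sum_A(t-1)^{|A|}(1-t)^{-\mathrm{rank}\,A}$, where $A$ runs over the sublists. Hence
$$m=\sum_{A\text{ linearly independent}}(-1)^{|A|}.$$
\end{example}

\begin{example}
Let $G=SL_2$, with $W=\{1,w\}$. The admissible pairs are $(1,1)$, $(1,T)$ and $(w,T)$. They give the inertia stack of $\Y=[U_{1,1}/B]$, the variety $U^T$, and the variety $U^N$. The weights are $1$, $\frac32-d$ and $\frac12$, where $d$ is the number of negative tangent weights. Averaging over $W$, we get
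$$c^{SM}(X)=\frac12f_*c(T_{I\Y})+\sum_{Z\subset U^T}\frac{3-\mathrm{codim}\,Z}{4}f_*c(T_Z)+\frac14f_*c(T_{U^N}).$$
For instance, let $U$ be the semistable locus of $(\mathbb{P}^1)^6$, so that $X$ is the Segre cubic. The coarse space of $\Y$ is $(\mathbb{P}^1)^7\git SL_2$, of Euler characteristic $38$. The set $U^T$ has $20$ points and $U^N$ is empty. So $\chi(X)=19-15=4$, as it must be for a cubic threefold with ten nodes.
\end{example}

\section{Motivic Chern classes}
We return to an arbitrary $\X$ as in Assumption \ref{assumption}. For a variety $Y$ let $\DB_Y^p$ be the $p$-th Du Bois complex \cite{db}, which equals $\Omega_Y^p$ if $Y$ is smooth. By \cite{hj}, Section 7, we have $R\Gamma(Y,\DB^p_Y)=R\Gamma_h(Y,\Omega_h^p)$, where $\Omega^p_h$ is the sheaf of $p$-forms in the h-topology. For a stack $\Y$ we therefore put $\HH^p(\Y):=R\Gamma_h(\Y,\Omega_h^p)$. It can be computed on the nerve of an atlas. For a closed substack $\D$ let $\HH^p(\Y,\D)$ be the fiber of $\HH^p(\Y)\to\HH^p(\D)$. For semi-simplicial stacks we take the total complex. These complexes satisfy \'etale descent and ignore nilpotents. We need four further standard properties.

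\begin{enumerate}
\item[(H1)] Let $\Y'\to\Y$ be proper and representable, and an isomorphism outside $\D$. If $\D'$ is the preimage of $\D$, then $\HH^p(\Y,\D)\simeq\HH^p(\Y',\D')$.
\item[(H2)] If a finite group $\Gamma$ acts on an affine variety $Y$, then $\HH^p(Y/\Gamma)\simeq\HH^p(Y)^\Gamma$.
\item[(H3)] If $\Y$ is smooth and $\D$ is a normal crossing divisor, possibly empty, then
$$\HH^p(\Y,\D)\simeq R\Gamma\big(\Y,\Lambda^p\LL_\Y(\log\D)\otimes\sO(-\D)\big).$$
For $(\Y,\D)=([Y/G],[E/G])$, the complex $\LL_\Y(\log\D)$ is $\Omega^1_Y(\log E)\to\fg^*\otimes\sO_Y$, in degrees $0$ and $1$.
\item[(H4)] If moreover $G$ is reductive and acts trivially on $Y$, then naturally in $G$,
$$\HH^p([Y/G],[E/G])\simeq\bigoplus_i\HH^{p-i}(Y,E)\otimes H^{2i}(BG,\com)[-i].$$
\end{enumerate}
Here (H1) is the blow-up sequence of \cite{hj}, Section 6, applied on the nerve, and (H2) is \cite{db}, Th\'eor\`eme 5.12. For varieties (H3) is well known. For the nerve $Y_\bullet$ of an atlas, $\Omega^p_{Y_\bullet}(\log\D)$ is filtered with quotients $\Lambda^{p-j}\LL_\Y(\log\D)\otimes\Omega^j_{Y_\bullet/\Y}$. The terms with $j>0$ contribute nothing, as $\Omega^j_{Y_\bullet/\Y}$ is cosimplicially homotopic to zero; compare \cite{to}. This gives (H3), and (H4) is a special case of it.

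\begin{lemma}\label{quantization}
Let a reductive group $G$ act on a smooth variety $Y$ which is projective over an affine variety, and let $E$ be a $G$-stable simple normal crossing divisor. Let $A$ be an effective $G$-stable divisor supported on $E$ such that $\sL=\sO(-A)$ is ample. Then, with semistability defined by $\sL$,
$$\HH^p([Y/G],[E/G])\simeq\HH^p([Y^{ss}/G],[E^{ss}/G]).$$
\end{lemma}
\begin{proof}
By taking invariants under $G/G^\circ$ we may assume that $G$ is connected. Write $\LL$ for the logarithmic cotangent complex. By (H3) it is enough to check the hypothesis of the quantization theorem for $F=\Lambda^p\LL\otimes\sO(-E)$.

Let $\beta\neq0$ and $z\in Z_\beta$, and let $\eta$ be the weight of $\det N_z^*$. Let $e_1,\dots,e_r$ be the weights of the conormal lines to the components of $E$ through $z$. The weight of $\sL|_z$ is negative, and it is a nonnegative combination of the $e_i$. So some $e_i$ is negative.

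The weights of $\Omega_Y^1(\log E)|_z$ are those of $\Omega^1_Y|_z$, with each $e_i$ replaced by $0$. By (\ref{normal}), the map $\Omega_Y^1|_z\to\fg^*$ is surjective in positive weights, with kernel $N_z^*$ in those weights. This map factors through $\Omega_Y^1(\log E)|_z$. Hence the part of $H^*(\LL|_z)$ of positive weight lies in degree $0$, and the sum of its weights is $\eta-\sum_{e_i>0}e_i$. That number bounds the weights of $H^*(\Lambda^p\LL|_z)$ from above. Since $\sO(-E)|_z$ has weight $\sum_ie_i$, the weights of $H^*(F|_z)$ are at most $\eta+\sum_{e_i<0}e_i<\eta$.
\end{proof}

The induction below requires pairs. Let $Z$ be a variety with a good quotient by a reductive group $G$. Let $D\subset Z$ be closed and $G$-stable, and let $\F$ be a family for $[Z/G]$. We say that $\F$ is {\em sufficient outside $D$} if it contains $(z,S)$ whenever $z\notin D$ has closed orbit and $S$ is a maximal torus of $G_z$. Every $G$-variety over $Z$ is given the family pulled back from $\F$. Let $K(Z,D)$ be the cone of the pullback map
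$$\HH^p(Z\git G,D\git G)\to\HH^p([Z/G]_\bullet,[D/G]_\bullet).$$
If $C\subset Z$ is also closed and $G$-stable, then $(C\cap D)\git G=(C\git G)\cap(D\git G)$. So (H1) gives an exact triangle
\begin{equation}\label{triangle}
K(Z,C\cup D)\to K(Z,D)\to K(C,C\cap D)\to.
\end{equation}
In particular, irreducible components of $Z$ which lie in $D$ may be discarded.

\begin{lemma}\label{blow_up}
Let $Z$ be affine, and let $I$ be a $G$-stable ideal whose zero set lies in $D$. Suppose that the blow-up $Y$ of $I$ is smooth, and that the reduced preimage $E$ of $D$ is a simple normal crossing divisor. Define semistability by $\sL=I\sO_Y$. Then $K(Z,D)\simeq K(Y^{ss},E^{ss})$. If $\F$ is sufficient outside $D$, then its pullback to $Y^{ss}$ is sufficient outside $E^{ss}$.
\end{lemma}
\begin{proof}
Let $y\in Y^{ss}\setminus E$ have closed orbit in $Y^{ss}$. Some invariant function $h\in I^n$ with $n>0$ is nonzero at $y$. The set $\{h\neq0\}$ is a saturated open subset of both $Y^{ss}$ and $Z$. So the orbit of $y$ is closed in $Z$, and it misses $D$. This proves the last assertion. It also shows that the preimage of $D\git G$ in $Y^{ss}\git G=\mathrm{Proj}\bigoplus_n(I^n)^G$ is $E^{ss}\git G$. The map $Y^{ss}\git G\to Z\git G$ is projective, and an isomorphism outside $D\git G$. By (H1),
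$$\HH^p(Z\git G,D\git G)\simeq\HH^p(Y^{ss}\git G,E^{ss}\git G).$$

It remains to compare the stacks, one chain $\sigma$ at a time. Let $Y'$ be the union of the components of $Y_\sigma$ which do not lie in $E$, and put $E'=E\cap Y'$. By (H1),
$$\HH^p([Z_\sigma/G_\sigma],[D_\sigma/G_\sigma])\simeq\HH^p([Y'/G_\sigma],[E'/G_\sigma]).$$
Linearizing the action of $S_k$ at a fixed point, we see that $Y'$ is smooth and that $E'$ has simple normal crossings. The bundle $\sL|_{Y'}$ is an ideal sheaf, so $S_k$ acts trivially on it. Thus the cone over $Y'$ lies in $\hat Y^{S_k}$, where $\hat Y=\mathrm{Spec}\bigoplus_nI^n$. By Luna's finiteness theorem, the graded ring $\com[\hat Y^{S_k}]^{G_\sigma}$ is finite over $\com[\hat Y]^G$. So the elements of positive degree of these two rings have the same common zeros on $\hat Y^{S_k}$. In other words, the $G_\sigma$-semistable locus of $Y'$ is $Y'\cap Y^{ss}$. Lemma \ref{quantization}, applied to $(Y',E')$ and $G_\sigma$, completes the proof.
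\end{proof}

\begin{proposition}\label{pairs}
If $Z$ is affine and $\F$ is sufficient outside $D$, then $K(Z,D)=0$.
\end{proposition}
\begin{proof}
We use induction on $\dim G$, and for fixed $\dim G$ on $\dim Z$. In the first two steps $Z$ is smooth, of any dimension, and $D$ is a simple normal crossing divisor, possibly empty.

{\em Step 1.} Suppose that $G^\circ$ acts trivially. The map $[Z/G^\circ]_\bullet\to[Z/G]_\bullet$ is a $G/G^\circ$-torsor. By (H2) we may therefore assume that $G$ is connected, and then that $Z$ is connected. Now $[Z/G]_\bullet=Z\times(BG)_\bullet$, where $(BG)_\bullet$ comes from a sufficient family. So $K(Z,D)=0$ by (H4) and Lemma \ref{acyclic}.

{\em Step 2.} For a general action put $C=Z^{G^\circ}$. By Step 1 we may assume that $C$ is nowhere dense. Linearizing the action of $G^\circ$ shows that $C$ is smooth and has normal crossings with $D$. After discarding the components of $C$ which lie in $D$, Step 1 gives $K(C,C\cap D)=0$. Let $Y$ be the blow-up of $C$, and $E$ the preimage of $C\cup D$. By (\ref{triangle}) and Lemma \ref{blow_up}, we have $K(Z,D)\simeq K(Y^{ss},E^{ss})$.

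A point of $Y$ fixed by $G^\circ$ is a normal line to $C$ on which $G^\circ$ acts by a nontrivial character. As observed in \cite{k2}, such a point is unstable. So the slice theorem covers $[Y^{ss}/G]$ by charts $[Z'/H]$ with $\dim H<\dim G$. The induction hypothesis applies to these charts and to their affine \'etale base changes. By descent, $K(Y^{ss},E^{ss})=0$.

{\em Step 3.} Let $(Z,D)$ be arbitrary. We may assume that $Z$ is reduced and that $D$ is nowhere dense. Let $C$ be the union of $D$ and the singular locus of $Z$. Then $K(C,D)=0$ by induction on $\dim Z$. Equivariant resolution of singularities provides an ideal $I$ as in Lemma \ref{blow_up} for the pair $(Z,C)$, so $K(Z,C)\simeq K(Y^{ss},E^{ss})$. This vanishes by Step 2, applied over the affine open subsets of $Y^{ss}\git G$. We conclude by (\ref{triangle}).
\end{proof}

Write $R\pi_{\bullet*}\DB^p_{\X_\bullet}$ for the complex of $\sO_X$-modules given by $X'\mapsto\HH^p(\X_\bullet\times_XX')$.

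\begin{theorem}\label{du_bois}
Let $\X$ be as in Assumption \ref{assumption}, not necessarily smooth, and form $\X_\bullet$ from any sufficient family. Then for all $p$ the pullback map
$$\DB_X^p\to R\pi_{\bullet*}\DB_{\X_\bullet}^p$$
is a quasi-isomorphism.
\end{theorem}
\begin{proof}
Both sides satisfy \'etale descent on $X$. On an affine chart the assertion is Proposition \ref{pairs} with $D=\emptyset$.
\end{proof}

Let $G_0(X)$ be the Grothendieck group of coherent sheaves, and let $\tau_i:G_0(X)\to A_i(X)$ be the components of the Baum-Fulton-MacPherson transformation. By \cite{bsy}, the motivic Chern class of $X$ is $mC_y(X)=\sum_{p=0}^{\dim X}[\DB_X^p]y^p$. Moreover $(1+y)^{-i}\tau_i(mC_y(X))$ is a polynomial in $y$, and its value at $y=-1$ is the component $c_i^{SM}(X)\in A_i(X)$ of the CSM class.

\begin{corollary}\label{motivic_class}
Let $\X$ be smooth and as in Assumption \ref{assumption}, and form $\X_\bullet$ from the smallest sufficient family. Then
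$$mC_y(X)=\sum_{k,p\geq0}(-1)^k[\pi_{k*}\Lambda^p\LL_{\X_k}]\,y^p$$
in $G_0(X)[[y]]$, and
$$c_i^{SM}(X)=\sum_{k\geq0}\sum_{p=i}^{\dim X}(-1)^{k+p-i}\binom{p}{i}\,\tau_i\big(\pi_{k*}\Lambda^p\LL_{\X_k}\big).$$
\end{corollary}
\begin{proof}
By (H3) and Lemma \ref{finite_type}, the complex $R\pi_{\bullet*}\DB^p_{\X_\bullet}$ has a finite filtration whose quotients are the bounded coherent complexes $\pi_{k*}\Lambda^p\LL_{\X_k}[-k]$. So the first formula follows from Theorem \ref{du_bois}. For the second, apply $\tau_i$ and take the coefficient of $(1+y)^i$ in the expansion at $y=-1$.
\end{proof}

\begin{remark}
If $\X$ is Deligne-Mumford, then $\X_0=\X$ and the other $\X_k$ are empty. For smooth $\X$, Theorem \ref{du_bois} then reduces to the known equality $\DB_X^p\simeq\pi_*\Omega_\X^p$. In general the contribution of a single $\X_k$ to $mC_y(X)$ is an infinite series in $y$, and Corollary \ref{motivic_class} shows that all terms with $p>\dim X$ cancel in the sum.
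\end{remark}

\end{document}
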